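\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{mainA}{Theorem \ref{thm-main}}
\newtheorem*{mainB}{Corollary \ref{cor-pretzel}}
\newtheorem*{mainC}{Theorem \ref{thm-faithful}}
\newtheorem*{mainD}{Theorem \ref{thm-237}}

\title[Knot complements in hyperbolic homology spheres]{Hyperbolic homology spheres in which knots are determined by their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there are infinitely many hyperbolic integer homology spheres in which every knot is determined by its complement. They include the $1/n$-surgeries on the $(-2,3,7)$-pretzel knot for a set of $n$ of positive density. The main step is arithmetic: we prove that every irreducible $SU(2)$-representation of these manifolds is Galois conjugate to the holonomy of the hyperbolic structure, and hence faithful. Filtered instanton homology then reduces the problem to null-homotopic knots, for which it has been solved. We also settle the knot complement conjecture for the Brieskorn sphere $\Sigma(2,3,7)$, where knots of genus one had been left open.
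\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Can a non-trivial Dehn surgery leave a 3--manifold unchanged? This is the surgery form of a basic question: how much of a knot can be recovered from its complement?

Throughout, $\cong$ denotes an orientation-preserving homeomorphism. A knot $K$ in a closed oriented 3--manifold $Y$ is \emph{determined by its complement} if, whenever $Y\setminus K\cong Y\setminus K'$, some orientation-preserving homeomorphism of $Y$ takes $K$ to $K'$. This is certainly so if no non-trivial surgery on $K$ gives $Y$.

\begin{conj}[Knot complement conjecture, {\cite[Conjecture 6.2]{Gordon}, \cite[Problem 1.81(D)]{Kirby}}]
Let $K$ be a knot in a closed oriented 3--manifold. If the exterior of $K$ is irreducible and is not a solid torus, then $K$ is determined by its complement.
\label{conj-complement}
\end{conj}

Gordon and Luecke \cite{GL} proved this for $S^3$. The stronger cosmetic surgery conjecture has since been studied extensively for knots in $S^3$ \cite{NiWu,Hanselman,DLM}, and a proof in that case has been announced in \cite{OpenAI}. Much less is understood when the ambient manifold varies. Cases in which Conjecture \ref{conj-complement} is known include
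\begin{itemize}
\item null-homologous knots in $L$-spaces, and knots of genus larger than $1$ in $\Sigma(2,3,7)$ \cite{Gainullin};
\item knots in orientable circle bundles over surfaces of genus at least $2$ \cite{CY};
\item knots in manifolds with finite fundamental group, and knots in rational homology spheres whose homology class is non-zero and isotropic \cite{Lee};
\item null-homotopic knots in arbitrary closed 3--manifolds (Theorem \ref{thm-null} below).
\end{itemize}

Integer homology spheres are a natural test case, because the homology class of the knot carries no information there. The $L$-space theorem applies to $S^3$ and the Poincar\'e sphere, and conjecturally to no other irreducible homology sphere. We know of no hyperbolic homology sphere for which the conjecture had been established. The purpose of this paper is to give infinitely many.

They will be surgeries on knots $J\subset S^3$. Call a hyperbolic knot $J$ \emph{admissible} if the following conditions hold.
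\begin{itemize}
\item[(A1)] All irreducible $SL_2(\CC)$-characters of $\pi_1(S^3\setminus J)$ lie on a single irreducible curve $X_0$.
\item[(A2)] Write the $A$-polynomial of $X_0$ as $B(M^2,L)$. The Newton polygon of $B(U,L)$ has no side parallel to the $L$-axis. One of the two sides at the vertex of least $U$-exponent has an edge vector $v$ such that the integers $\det(v,w)$, as $w$ runs over all edge vectors, have no common factor.
\item[(A3)] The instanton invariant $r_0(S^3_1(J))$ of \cite{NST} is finite.
\end{itemize}
By the edge vector of a side we mean the difference of its endpoints. We say that a property holds for \emph{almost all} members of an arithmetic progression if the exceptions have natural density zero.

\begin{mainA}
Let $J$ be an admissible knot. There is an integer $N\geq1$ such that, for almost all positive multiples $n$ of $N$, the homology sphere $S^3_{1/n}(J)$ is hyperbolic and every knot in it is determined by its complement.
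\end{mainA}

The three conditions can be checked in examples.

\begin{mainB}
The pretzel knots $P(-2,3,m)$, with $m\geq7$ odd and not divisible by $3$, are admissible. In particular, Conjecture \ref{conj-complement} holds for infinitely many hyperbolic integer homology spheres.
\end{mainB}

A surgery from $Y$ to itself gives a negative definite cobordism from $Y$ to itself in which the knot is null-homotopic. By work of Daemi \cite{Daemi} and of Nozaki, Sato and Taniguchi \cite{NST}, for suitable $Y$ some irreducible flat $SU(2)$-connection must extend over such a cobordism. The Chern--Simons filtration behind this fact was applied to embedding problems in \cite{Taniguchi} and to cosmetic surgery in \cite{DLM}. For us it shows that the knot lies in the kernel of \emph{some} irreducible $SU(2)$-representation. The difficulty is that we are not told which one, and nothing is known in general about these kernels. Most of our work goes into the following statement.

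\begin{mainC}
Let $J$ be a hyperbolic knot satisfying (A1) and (A2). There is an integer $N\geq1$ such that, for almost all positive multiples $n$ of $N$, the manifold $S^3_{1/n}(J)$ is hyperbolic and every irreducible $SU(2)$-representation of its fundamental group is faithful.
\end{mainC}

This comes down to the irreducibility, apart from cyclotomic factors, of a sequence of reciprocal lacunary polynomials. Schinzel's theory \cite{Schinzel} controls only the non-reciprocal factors of such polynomials. Garoufalidis and Jeon \cite{GJ} obtained linear growth of the degrees of trace fields of Dehn fillings assuming Lehmer's conjecture. Our argument compares equidistribution of Galois conjugates with the Fermat-type congruences for traces of powers, which also underlie the work of Dobrowolski \cite{Dobrowolski} and Dimitrov \cite{Dimitrov}. The comparison shows that each non-cyclotomic factor contains either almost none or almost all of the zeros. Dimitrov's theorem excludes the first alternative.

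Our last result is proved by different means and completes the theorem of Gainullin mentioned above.

\begin{mainD}
Conjecture \ref{conj-complement} holds for $\Sigma(2,3,7)$.
\end{mainD}

Conjecture \ref{conj-complement} remains open in general, even for homology spheres. In particular, the instanton argument gives no information when $Y$ bounds definite manifolds of both signs.

\section{Review of the invariant $r_0$}
\label{sec:instantons}

In this section we recall the gauge theory that we need and derive a criterion from it. A cobordism from $Y$ to $Y'$ has boundary $-Y\sqcup Y'$. Nozaki, Sato and Taniguchi associate to each oriented homology sphere $Y$ a number $r_0(Y)\in(0,\infty]$.

\begin{theorem}[{\cite[Sections 1 and 3]{NST}}]
Let $W$ be a negative definite cobordism from a homology sphere $Y$ to a homology sphere $Y'$, with $H_1(W;\ZZ)=0$. Then $r_0(Y)\leq r_0(Y')$. If $r_0(Y)=r_0(Y')<\infty$, then there is a representation $\pi_1(W)\to SU(2)$ whose restrictions to $\pi_1(Y)$ and $\pi_1(Y')$ are irreducible.

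Moreover, $r_0(-\Sigma(2,3,5))=1/120$.
\label{thm-NST}
\end{theorem}

\begin{lemma}
Let $J\subset S^3$ be a knot.
\begin{enumerate}
\item For $n\geq1$ we have $r_0(S^3_{1/n}(J))\leq r_0(S^3_1(J))$.
\item If $J$ can be turned into the right-handed trefoil by changing positive crossings to negative ones, then $r_0(S^3_1(J))<\infty$.
\end{enumerate}
\label{lemma-finite}
\end{lemma}

\begin{proof}
By Theorem \ref{thm-NST}, a $(-1)$-surgery on a knot in a homology sphere does not decrease $r_0$. Such a surgery on a longitude of $J$ takes $S^3_{1/(n+1)}(J)$ to $S^3_{1/n}(J)$, which proves (1). Such a surgery on a crossing circle of linking number zero changes a positive crossing to a negative one. Since $+1$-surgery on the right-handed trefoil is $-\Sigma(2,3,5)$, this proves (2).
\end{proof}

\begin{prop}
Let $Y$ be a homology sphere with $r_0(Y)<\infty$, and suppose that every irreducible representation $\pi_1(Y)\to SU(2)$ is faithful. Let $K\subset Y$ be a knot. Let $r$ and $r'$ be distinct slopes, where $r$ is positive or $\infty$, and $r'$ is negative or $\infty$. If $Y_r(K)\cong Y_{r'}(K)$, then $K$ is null-homotopic.

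In particular, a knot in $Y$ with a non-trivial surgery giving $Y$ is null-homotopic.
\label{prop-criterion}
\end{prop}

\begin{proof}
If $r'<0$, expand it as a continued fraction and attach 2--handles to $Y\times I$ along $K$ and a chain of meridians. This gives a negative definite cobordism $W'$ from $Y$ to $Y_{r'}(K)$. It has $H_1(W')=0$, and $K$ is null-homotopic in it. If $r>0$, the same construction in $-Y$, read backwards, gives a cobordism $W''$ from $Y_r(K)$ to $Y$ with the same properties. For the slope $\infty$ we use the product cobordism.

Glue $W'$ to $W''$ by the given homeomorphism. As $Y_r(K)$ is a rational homology sphere, the result is a negative definite cobordism $W$ from $Y$ to itself, and $H_1(W)=0$. At one of the two ends, the knot $K$ is null-homotopic in $W$. By Theorem \ref{thm-NST}, $K$ lies in the kernel of an irreducible representation of $\pi_1(Y)$, and that kernel is trivial.

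For the last statement, take one of the two slopes to be $\infty$.
\end{proof}

The remaining knots are covered by a known result, which we take from \cite[Section 1.2]{Lee}. It is attributed there to Theorems 3 and 4 of that paper's reference [DMR].

\begin{theorem}
Conjecture \ref{conj-complement} holds for null-homotopic knots in every closed oriented 3--manifold.
\label{thm-null}
\end{theorem}

\section{Zeros of $F(t^n,t)$}
\label{sec:arithmetic}

The aim of this section is to prove Proposition \ref{prop-irreducible}, which involves no topology. Write $h$ for the absolute logarithmic Weil height, and $\omega$ for the Haar probability measure on the unit circle. We need three results from Diophantine geometry.

\begin{theorem}[Dimitrov \cite{Dimitrov}]
A non-zero algebraic integer of degree $D$ that is not a root of unity has a conjugate of modulus at least $2^{1/(4D)}$.
\label{thm-dimitrov}
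\end{theorem}

\begin{theorem}[Autissier \cite{Autissier}, Yuan {\cite[Theorem 3.1]{Yuan}}]
Let $C$ be a smooth projective geometrically irreducible curve over $\QQ$, and let $y\in\QQ(C)$ have degree $d\geq1$. Suppose that $p_n\in C(\overline{\QQ})$ are points whose degrees tend to infinity and that $h(y(p_n))\to0$. Then the Galois orbits of the $p_n$ equidistribute in $C(\CC)$ with respect to $\frac1d\,y^*\omega$.
\label{thm-equi}
\end{theorem}

This is the general equidistribution theorem, applied to $y^*\mathcal{O}(1)$ with the pull-back of the canonical metric.

\begin{theorem}[Favre--Rivera-Letelier \cite{FRL}]
For each smooth function $\varphi$ on $\mathbb{P}^1(\CC)$ there is a constant $C_\varphi$ such that every algebraic number $\alpha$ satisfies
$$
\Big|\frac{1}{\deg\alpha}\sum_{\alpha'}\varphi(\alpha')-\int\varphi\,d\omega\Big|\leq C_\varphi\Big(h(\alpha)+\frac{\log(1+\deg\alpha)}{\deg\alpha}\Big)^{1/2},
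$$
where $\alpha'$ runs over the conjugates of $\alpha$.
\label{thm-FRL}
\end{theorem}

We also use the classical Gauss congruence. If $A$ is an integer matrix and $\mu$ is the M\"obius function, then for every $j\geq1$
\begin{equation}
\sum_{k\mid j}\mu(k)\Tr(A^{j/k})\equiv0\pmod j.
\label{eq-gauss}
\end{equation}

For the rest of the section, fix a polynomial
$$
F(x,y)=1+F_1(y)x+\dots+F_d(y)x^d\in\ZZ[y^{\pm1}][x]
$$
with the following properties.
\begin{itemize}
\item[(F1)] $F$ is irreducible over $\CC$, and $F_d=\pm y^e$ for some $e\in\ZZ$.
\item[(F2)] The Newton polygon of $F$ has a side joining the origin to a vertex $v=(a,b)$, and the coefficient of $x^ay^b$ is $\varepsilon=\pm1$.
\item[(F3)] The integers $\det(v,w)$, as $w$ runs over the edge vectors, have no common factor.
\end{itemize}
Note that $a\geq1$, and that (F3) forces $\gcd(a,b)=1$. Let $C$ be the smooth projective model of the curve $F=0$, and put $z=x^ay^b\in\QQ(C)$. The function $y$ has degree $d$ on $C$. The functions $x^{\pm1}$ and $z^{\pm1}$ are bounded on the region $1/2\leq|y|\leq2$, by (F1).

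\begin{lemma}
We have $\int z^{-1}\,\frac1d\,y^*\omega=-\varepsilon a/d$.
\label{lemma-integral}
\end{lemma}

\begin{proof}
Write $F=\prod_i(1-x/x_i(y))$. Then $\sum_ix_i(y)^{-a}$ is $-a$ times the coefficient of $x^a$ in the power series $\log F$. Multiplying by $y^{-b}$ and integrating over $|y|=1$, we see that the integral is $-a/d$ times the coefficient of $x^ay^b$ in $\log F$.

The vector $v$ is primitive and spans an extreme ray of the cone generated by the exponents of $F-1$. So it is not a sum of two or more of these exponents. The coefficient in question is therefore $\varepsilon$.
\end{proof}

\begin{lemma}
For every $k\geq1$, the cover $C_k\to C$ defined by $u^k=z$ is geometrically irreducible.
\label{lemma-kummer}
\end{lemma}

\begin{proof}
It suffices to show that $z$ is not an $\ell$-th power in $\CC(C)$ for any prime $\ell$. By the Newton--Puiseux theorem, the points of $C$ at which $x$ or $y$ has a zero or a pole are grouped according to the sides of the Newton polygon. The orders of $z$ at the points belonging to a side with edge vector $w$ add up to $\pm\det(v,w)$. If $z$ were an $\ell$-th power, all these numbers would be divisible by $\ell$, contrary to (F3).
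\end{proof}

Now put $P_n(t)=F(t^n,t)$. For large $n$ this is an integer polynomial of degree $dn+e$, with constant term $1$ and leading coefficient $\pm1$. Its zeros are algebraic units.

\begin{lemma}
There are constants $c,\delta>0$ such that, for large $n$, every zero $t$ of $P_n$ satisfies $\big|\log|t|\big|\leq c/n$ and $h(t)\leq c/n$. If $t$ is not a root of unity, then $\deg(t^i)\geq\delta n/i$ for all $i\geq1$.
\label{lemma-size}
\end{lemma}

\begin{proof}
If $|t|\geq1$, comparing the leading term of $P_n$ with the others gives $|t|^{n-O(1)}=O(1)$. If $|t|\leq1$, comparing the constant term with the others gives $|t|^{-n+O(1)}=O(1)$. This proves the first bound. It applies to all conjugates of the algebraic integer $t$, so the height bound follows.

The conjugates of $t^i$ have modulus at most $e^{ci/n}$. Theorem \ref{thm-dimitrov} now gives the last claim with $\delta=(\log2)/(4c)$.
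\end{proof}

We can now prove the main result of the section.

\begin{prop}
For almost all positive integers $n$, any two zeros of $P_n$ that are not roots of unity are Galois conjugate.
\label{prop-irreducible}
\end{prop}

\begin{proof}
Let $t$ be a zero of $P_n$ that is not a root of unity, and let $D$ be its degree. By Lemma \ref{lemma-size},
\begin{equation}
\delta n\leq D\leq dn+e.
\label{eq-degree}
\end{equation}
Put $s_i=\Tr_{\QQ(t)/\QQ}(t^{-i})$ and $j=an+b$. As $t^{-1}$ is an algebraic integer, \eqref{eq-gauss} gives
\begin{equation}
\frac1j\sum_{k\mid j}\mu(k)\,s_{j/k}\in\ZZ.
\label{eq-integer}
\end{equation}
Fix an integer $T\geq1$. We estimate the terms of this sum in three ranges, as $n\to\infty$. All estimates are uniform in the choice of $t$, because Theorem \ref{thm-equi} applies to every sequence of choices.

\medskip
\emph{The term $k=1$.} The point $(x,y)=(t^n,t)$ has degree $D$. For large $n$ it is therefore a smooth point of $F=0$, and defines a point of $C$. The value of $z$ there is $t^j$. By Lemma \ref{lemma-size}, the $y$-coordinate has height tending to zero, and all conjugates of the point lie in the region $1/2\leq|y|\leq2$, where $z^{-1}$ is continuous. Theorem \ref{thm-equi} and Lemma \ref{lemma-integral} give $s_j/D=-\varepsilon a/d+o(1)$. Hence
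$$
\frac{s_j}{j}=-\varepsilon\frac{D}{dn}+o(1).
$$

\medskip
\emph{The terms $1<k\leq T$.} If $k\mid j$, then $(x,y,u)=(t^n,t,t^{j/k})$ defines in the same way a point of degree $D$ on $C_k$. By Lemma \ref{lemma-kummer} we may apply Theorem \ref{thm-equi} to $C_k$ and the function $y$. The limit measure is invariant under $u\mapsto e^{2\pi i/k}u$, so $u^{-1}$ has integral zero. Thus $s_{j/k}=o(n)$.

\medskip
\emph{The terms $k>T$.} Suppose that $k\mid j$, and put $\alpha=t^{-j/k}$. By Lemma \ref{lemma-size},
$$
h(\alpha)=O(1/k),\qquad 1/\deg\alpha=O(1/k),
$$
and the conjugates of $\alpha$ lie in a fixed disc. Choose once and for all a smooth function $\varphi$ equal to the identity on that disc and on the unit circle. Then $\int\varphi\,d\omega=0$, and the average of $\varphi$ over the conjugates of $\alpha$ is $s_{j/k}/D$. Theorem \ref{thm-FRL} gives
$$
|s_{j/k}|=O\Big(D\sqrt{\log(1+k)/k}\Big)=O(nk^{-1/3}),
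$$
with a constant depending only on $F$.

\medskip
Put
$$
R_T(n)=\sum_{k\mid an+b,\ k>T}k^{-1/3}.
$$
Combining the three estimates with \eqref{eq-integer}, we obtain
\begin{equation}
\operatorname{dist}\Big(\frac{D}{dn},\ZZ\Big)\leq c'R_T(n)+o(1).
\label{eq-distance}
\end{equation}
The constant $c'$ is independent of $T$, although the rate of decay of the last term depends on $T$.

Let $\eta=\min\{\delta/(2d),1/4\}$. Suppose that $c'R_T(n)\leq\eta/2$ and that $n$ is large. By \eqref{eq-distance}, the number $D/(dn)$ is within $\eta$ of an integer. By \eqref{eq-degree}, that integer is not zero. So $D\geq\frac34dn>\frac12\deg P_n$. This holds for every choice of $t$, so there is room for only one Galois orbit.

It remains to count the $n$ with $c'R_T(n)>\eta/2$. Since $\gcd(a,b)=1$, a given $k$ divides $an+b$ for at most $X/k+1$ values of $n\leq X$. Hence
$$
\sum_{n\leq X}R_T(n)\leq X\sum_{k>T}k^{-4/3}+O(X^{2/3}).
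$$
The $n$ for which the proposition fails therefore have upper density $O(T^{-1/3})$. Since $T$ was arbitrary, they have density zero.
\end{proof}

\section{Faithful representations of Dehn fillings}
\label{sec:faithful}

In this section we apply Proposition \ref{prop-irreducible} to the $A$-polynomial. Let $J$ be a hyperbolic knot satisfying (A1) and (A2). Denote its exterior by $E$, and its meridian and longitude by $\mathfrak m$ and $\mathfrak l$.

By (A1), the curve $X_0$ contains the characters of the lifts of the holonomy of $E$, and is defined over $\QQ$. Consider the pairs $(M,L)$ of eigenvalues of $\mathfrak m$ and $\mathfrak l$, on a common eigenvector, for representations with character in $X_0$. The closure of this set is a curve $V\subset(\CC^*)^2$, with equation $B(M^2,L)=0$ \cite{CCGLS}. We recall some facts about it.

\begin{enumerate}
\item The curve $V$ is irreducible. Indeed, its quotient by $(M,L)\mapsto(M^{-1},L^{-1})$ is the closure of the image of $X_0$ in the character variety of $\partial E$, so it is irreducible. The involution preserves the branch of $V$ given by hyperbolic Dehn surgery space, so it cannot exchange two components. It follows that $B(U,L)$ is irreducible over $\CC$.
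\item The polynomial $B$ can be scaled to have integer coefficients, with coefficients $\pm1$ at the vertices of its Newton polygon \cite{CooperLong}.
\item Restriction of characters to $\partial E$ maps $X_0$ birationally onto its image \cite[Theorem 3.1 and Corollary 3.2]{Dunfield}. So there is a finite set $Z\subset V$ such that at most one character in $X_0$ has given eigenvalues $(M,L)\in V\setminus Z$.
\item By (A2), the Newton polygon is not a segment, so $V$ is not a translate of a subtorus. Hence only finitely many points of $V$ have both coordinates roots of unity \cite{Lang}.
\end{enumerate}

\begin{theorem}
Let $J$ be a hyperbolic knot satisfying (A1) and (A2). There is an integer $N\geq1$ such that, for almost all positive multiples $n$ of $N$, the manifold $S^3_{1/n}(J)$ is hyperbolic and every irreducible $SU(2)$-representation of its fundamental group is faithful.
\label{thm-faithful}
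\end{theorem}

\begin{proof}
Let $F(x,y)$ be $B(x,y^{-1})$, multiplied by $\pm1$ and a monomial so that the vertex of least $x$-exponent becomes the constant term $1$. By (A2) and facts (1) and (2), it satisfies (F1)--(F3). Let $N$ be a common multiple of the orders of the $L$-coordinates of the finitely many points in fact (4).

Write $Y_n=S^3_{1/n}(J)$. Consider multiples $n$ of $N$ such that
\begin{itemize}
\item $Y_n$ is hyperbolic and the core of the filling is a geodesic;
\item $Z$ contains no point $(t^n,t^{-1})$ with $t$ not a root of unity;
\item the conclusion of Proposition \ref{prop-irreducible} holds for $P_{2n}$.
\end{itemize}
The first condition excludes finitely many $n$, by Thurston's Dehn surgery theorem. So does the second, since each point of $Z$ excludes at most one $n$. The third excludes a set of density zero.

An irreducible representation $\pi_1(Y_n)\to SL_2(\CC)$ restricts to an irreducible representation of $\pi_1(E)$, whose character lies on $X_0$ by (A1). It kills $\mathfrak m\mathfrak l^n$, so its eigenvalues have the form $(M,L)=(t^n,t^{-1})$. Thus $P_{2n}(t)=0$.

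Let $\rho_0$ be a lift to $SL_2(\CC)$ of the holonomy of $Y_n$, and let $t_0$ be the corresponding zero. The longitude $\mathfrak l$ is freely homotopic in $Y_n$ to the core geodesic, so $|t_0|\neq1$.

Now let $\rho$ be an irreducible $SU(2)$-representation, with corresponding zero $t$. Suppose that $t$ is a root of unity. Then $t^N=1$ by the choice of $N$, so $M=t^n=1$. A matrix in $SU(2)$ with eigenvalue $1$ is the identity, so $\rho(\mathfrak m)=1$. Since the meridian normally generates $\pi_1(E)$, this makes $\rho$ trivial, a contradiction.

So neither $t$ nor $t_0$ is a root of unity, and there is a field automorphism $\sigma$ of $\CC$ with $\sigma(t_0)=t$. The representation $\sigma\circ\rho_0$ is irreducible and has the same eigenvalues $(t^n,t^{-1})\notin Z$ as $\rho$. By fact (3) the two have the same character, so they are conjugate. As $\rho_0$ is faithful, so is $\rho$.
\end{proof}

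\section{Knots in hyperbolic homology spheres}
\label{sec:main}

It remains to combine the preceding sections and to exhibit admissible knots.

\begin{theorem}
Let $J$ be an admissible knot. There is an integer $N\geq1$ such that, for almost all positive multiples $n$ of $N$, the homology sphere $S^3_{1/n}(J)$ is hyperbolic and every knot in it is determined by its complement.
\label{thm-main}
\end{theorem}

\begin{proof}
Take $n$ as in Theorem \ref{thm-faithful}, and put $Y=S^3_{1/n}(J)$. By (A3) and Lemma \ref{lemma-finite} we have $r_0(Y)<\infty$, so Proposition \ref{prop-criterion} applies to $Y$. Let $K\subset Y$ be a knot.

If $K$ is not null-homotopic, then no non-trivial surgery on it gives $Y$, and we are done. If $K$ is null-homotopic and has irreducible exterior, we apply Theorem \ref{thm-null}; the exterior is not a solid torus because $Y$ is hyperbolic.

If the exterior is reducible, then $K$ lies in a ball, since $Y$ is irreducible. Surgeries on $K$ then have the form $Y\#S^3_r(K_0)$ for a knot $K_0\subset S^3$. By \cite{GL}, a non-trivial one can give $Y$ only if $K_0$ is the unknot, and in that case the dual knot is also unknotted.
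\end{proof}

Proposition \ref{prop-criterion} says a little more about these manifolds: a knot in one of them that is not null-homotopic has no purely cosmetic surgeries with slopes of opposite signs.

\begin{cor}
The pretzel knots $P(-2,3,m)$, with $m\geq7$ odd and not divisible by $3$, are admissible. In particular, Conjecture \ref{conj-complement} holds for infinitely many hyperbolic integer homology spheres.
\label{cor-pretzel}
\end{cor}

\begin{proof}
These knots are hyperbolic. We take them with the chirality for which the standard diagram is positive; conditions (A1) and (A2) do not depend on this choice.

Mattman \cite{Mattman} shows that their character variety consists of two curves, one of which is the curve of reducible characters. This is (A1). He also computes the Culler--Shalen norm of $X_0$, and with it the Newton polygon of the $A$-polynomial. In the coordinates $(U,L)$ its edge vectors are $\pm v$, $\pm w_1$ and $\pm w_2$, where
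$$
v=(8,1),\qquad w_1=(m^2-m-5,\ m-3),\qquad w_2=\tfrac{m-5}{2}\,(m+3,\ 1).
$$
For $m=7$ this can be read off directly from
\begin{multline*}
B(U,L)=1-(U^8-2U^9+U^{10})L-(2U^{18}+U^{19})L^2\\
+(U^{36}+2U^{37})L^4+(U^{45}-2U^{46}+U^{47})L^5-U^{55}L^6.
\end{multline*}

No side is parallel to the $L$-axis. The two sides at the vertex of least $U$-exponent have edge vectors $v$ and $w_2$. Finally,
$$
|\det(v,w_1)|=(m-5)(m-4)-1,\qquad|\det(v,w_2)|=\tfrac12(m-5)^2,
$$
and these numbers are coprime. This proves (A2).

Changing a crossing in the last column turns $P(-2,3,m)$ into $P(-2,3,m-2)$. Repeating this, we reach $P(-2,3,1)=T_{2,5}$, and one more change gives the right-handed trefoil. So (A3) follows from Lemma \ref{lemma-finite}.

The volumes of the manifolds $S^3_{1/n}(J)$ converge to that of the complement of $J$ without attaining it. Theorem \ref{thm-main} therefore yields infinitely many distinct manifolds.
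\end{proof}

\section{The Brieskorn sphere $\Sigma(2,3,7)$}
\label{sec:237}

The manifold $Y=\Sigma(2,3,7)$ bounds definite manifolds of both signs, so Section \ref{sec:instantons} does not apply to it. Gainullin \cite[Theorem 7.2]{Gainullin} showed that a counterexample $K\subset Y$ to Conjecture \ref{conj-complement} would have genus $1$. He also showed that $\widehat{HFK}(Y,K,1)$ would have dimension $2$, with generators in different $\ZZ_2$-gradings. In this section we prove that no such knot exists.

Suppose that $K$ is such a knot, with irreducible exterior. Let $S$ be a genus one Seifert surface, and let $(Q,\gamma)$ be the complementary sutured manifold. It is taut, and $SFH(Q,\gamma)\cong\widehat{HFK}(Y,K,1)$ by \cite[Theorem 1.5]{Juhasz08}. The Euler characteristic of this group is zero. It is also, up to sign, the determinant of the Seifert matrix, which presents $H_1(Q,R_-(\gamma))$. So the latter group is infinite.

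The next lemma follows the analysis that Li and Ye \cite{LiYe} carry out for nearly fibred knots in $S^3$.

\begin{lemma}
The sutured manifold $Q$ is the union, along incompressible product annuli, of a product $P\times I$ and a solid torus $G$ with four longitudinal sutures.
\label{lemma-guts}
\end{lemma}

\begin{proof}
Decompose $Q$ along incompressible product annuli until it is reduced. This does not change $SFH$ \cite[Proposition 2.16 and Section 5]{Juhasz10}. A taut piece has $SFH\neq0$, and has $\dim SFH=1$ exactly when it is a product \cite{Juhasz08}. So there is a single non-product piece $G$, and $\dim SFH(G)=2$. The dimension is multiplicative under horizontal decompositions, so $G$ is horizontally prime.

The complement of $G$ in the homology sphere $Y$ is connected. Hence $H_2(G)=0$, and $\partial G$ is connected of genus $b_1(G)$. By \cite[Theorem 3]{Juhasz10} we have $b_1(G)+1\leq\dim SFH(G)$. As $G$ is taut and not a product, $\partial G$ is a torus and $H_1(G)=\ZZ$.

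Removing two adjacent sutures from a family of three parallel ones halves the dimension of $SFH$ \cite[Proposition 9.2]{Juhasz10}. So $G$ has two or four sutures. If it has four, then removing two gives a product, and $G$ is as claimed.

Suppose that $G$ has two sutures. By the Mayer--Vietoris sequence, $H_1(G,R_-)\cong H_1(Q,R_-)$, which is infinite. So the sutures are null-homologous in $G$. Let $S'\subset G$ be a surface of minimal genus bounded by the core of $R_+$. Its genus is positive, since $G$ is taut. Decomposing along $S'$ or along $-S'$ gives the sutured complement of $S'$, with its suture replaced by three parallel copies. Each of these two sutured manifolds has $\dim SFH\geq2$.

By \cite[Theorem 1.3]{Juhasz08}, the two groups are the summands of $SFH(G)$ in the Spin$^c$ structures that are outer for $S'$ and for $-S'$, respectively. The evaluations of $c_1$ on $[S']$ in these two sets differ by $2|\chi(S')|\neq0$, so the sets are disjoint. Thus $\dim SFH(G)\geq4$, a contradiction.
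\end{proof}

\begin{theorem}
Conjecture \ref{conj-complement} holds for $\Sigma(2,3,7)$.
\label{thm-237}
\end{theorem}

\begin{proof}
We continue with the notation above. After adding collars to $P\times I$, we may assume that $P$ has five boundary circles: one giving $\gamma$, and four glued to the sutures of $G$. We have $\chi(P)=\chi(S)=-1$, and no component of $P$ is a disc.

No annular component of $P$ joins two sutures of $G$. If the two sutures were adjacent, $R_+(\gamma)$ or $R_-(\gamma)$ would have a closed component. If they were opposite, they would be coherently oriented on $\partial G$. Together with an annulus in $G$ joining them, the component would then form a Klein bottle, which cannot embed in a homology sphere.

It follows that $P$ consists of a pair of pants and an annulus joining $\gamma$ to a suture of $G$. One of the two annuli of $R_+(G)$ then joins two boundary circles of the pair of pants, so its core is non-separating in $S$. This core is parallel in $Q$ to $\gamma$, that is, to the longitude of $K$. Hence the torus obtained by capping off $S$ compresses in $Y_0(K)$, and
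$$
Y_0(K)=Y'\#(S^1\times S^2)
$$
for a homology sphere $Y'$.

Since $K$ is knotted, the theorem of Hom and Lidman \cite[Theorem 1.1]{HomLidman} gives $\dim\widehat{HF}(Y')<\dim\widehat{HF}(Y)=3$. So $Y'$ is an $L$-space. The trace of the $0$-surgery, followed by a 3--handle, is a homology cobordism from $Y$ to $Y'$. Thus $d(Y')=d(Y)=0$, and the formula
$$
\lambda(Y')=\chi(HF_{red}(Y'))-\tfrac12d(Y')
$$
of \cite{OSz} shows that the Casson invariant of $Y'$ vanishes. So does its Rokhlin invariant. But the Rokhlin invariant is preserved by homology cobordism, and that of $\Sigma(2,3,7)$ is $1$. This contradiction completes the proof.
\end{proof}

\end{document}
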